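\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Inequalities between positional specific heat and static length:
Application to supercooled liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove inequalities between the positional specific heat $c$ and the static
length $\xi$ that governs the decay of point-to-set correlations in a
classical system with finite-range interactions. No scaling ansatz, quenched
disorder or correlation inequality is used. If amorphous order extends to
arbitrarily large distances as a single liquid phase is cooled to a
temperature $T^*>0$, the integral of $(c\,\xi^d)^{1/2}$ over temperature must
diverge. Furthermore, if the specific heat grows no faster than
$|T-T^*|^{-\alpha}$, with $0\le\alpha<1$ and no latent heat, the static length
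either stays bounded or has an exponent $\nu\ge(2-\alpha)/d$. This extends
Josephson's inequality from ferromagnets to liquids, and equality holds in the
planar Ising model. A downward jump of the equilibrium specific heat on
cooling excludes the bounded alternative. An ideal glass transition with this
signature therefore has $\nu\ge2/d$, a bound that had been proposed on
heuristic grounds. The phenomenological law $c\sim\xi^2\sim(T-T_0)^{-2}$ is
shown to be impossible.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:1}
Whether the glass transition reflects an equilibrium singularity remains an
open question. The viscosity of a fragile liquid is commonly fitted by the
Vogel-Fulcher law \cite{VF}
\be \eta=\eta_0\exp\left(\frac{E}{T-T_0}\right), \label{VF}\ee
and the fitted $T_0$ often lies near the temperature at which the
configurational entropy extrapolates to zero \cite{Kauz}. If an ideal glass
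forms there, the equilibrium specific heat is expected to fall by a finite
amount, without latent heat.

Such a transition should be accompanied by a growing length. Adam and Gibbs
introduced one as the size of a cooperatively rearranging region \cite{AG}.
It now has an operational definition \cite{BB,MS}: the molecules outside a
cavity are frozen in an equilibrium configuration, and one asks how large the
cavity must be for its centre to forget them. This point-to-set length has
been seen to grow in simulations \cite{BBCGV}. The proposed laws
$\xi\sim(T-T_0)^{-\nu}$ disagree, however. In $d$ dimensions the Adam-Gibbs
argument gives $\nu=1/d$, and random first-order transition theory gives
$\nu=2/d$ \cite{KTW}. Davatolhagh \cite{Dav} suggested that the positional
specific heat $C_i$ is the response function belonging to $\xi$. From an
assumed form of the energy correlations he obtained $C_i\sim\xi^2$, and by
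identifying the potential energy with minus the barrier in Eq.~(\ref{VF}) he
arrived at $\nu=1$.

Little of this has been proved. Montanari and Semerjian \cite{MS} bounded the
relaxation time of lattice models by the exponential of the point-to-set
volume, so that a Vogel-Fulcher law implies $\nu\ge1/d$. Kirkpatrick and
Thirumalai \cite{KT} argued for $\nu\ge2/d$ by treating the liquid as if it
generated its own quenched disorder. The corresponding theorem
\cite{Harris,CCFS} and its information-theoretic versions \cite{FDG} require
externally imposed disorder, which a liquid does not have. Donth's estimate of
the cooperative volume from the specific heat step \cite{Donth} is also
heuristic. In the theory of critical phenomena, Josephson's inequality
$d\nu\ge2-\alpha$ \cite{Jos} was proved by Sokal for a class of ferromagnets
\cite{Sokal}, and equality is known for planar random-cluster models
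\cite{DCM}. Those proofs use correlation inequalities that are unavailable for
glass formers.

Here we prove $d\nu\ge2-\alpha$ for liquids and general lattice models. The
length is defined with equilibrium boundary conditions, and $\nu$ describes
the decay of point-to-set correlations including their tails. There are three
ingredients: (i) a Cauchy-Schwarz bound on the response of a finite region to
temperature, which is a static counterpart of the bound of Berthier {\it et
al.} on dynamic susceptibilities \cite{Berthier}; (ii) an inequality by which
the bulk free energy controls the energy fluctuations of a typical cavity; and
(iii) a resulting bound on responses of every order, which lets us continue
the decay of correlations up to the transition.

Section \ref{sec:2} specifies the systems and defines the lengths.
Section \ref{sec:3} derives three results, each stated at the end of its
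subsection. Section \ref{sec:4} applies them to supercooled liquids and
discusses their sharpness, and Sec.~\ref{sec:5} is a summary.

\section{RELEVANT BACKGROUND}
\label{sec:2}
\subsection{Short-range description of liquids}
\label{sec:2.1}
We divide space into cubic cells at least as wide as the range of the
interaction, and take their side as the unit of length. Cells are labelled by
$x\in\mathbb Z^d$, and $|x|$ is the maximum norm. The cube of cells within
distance $r$ of $x$ is $B_r(x)$, with $B_r=B_r(0)$. Radii are positive
integers. The potential energy is $\sum_xh_x$, where $h_x$ is a translate of
$h_0$, depends only on the contents of $B_1(x)$, and obeys $|h_x|\le b$. This
covers mixtures of molecules with a hard core and a bounded finite-range
interaction, as well as translation-invariant lattice models with bounded
finite-range couplings.

The factor $\exp(-\beta\sum_xh_x)$, with $\beta=1/k_BT$, multiplies a
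temperature-independent reference weight. For a liquid this is the weight of
an ideal gas at fixed activity with core overlaps forbidden. One may subtract
from $h_x$ a multiple of the number of molecules in the cell. This changes the
straight line followed in the plane of $\beta$ and the logarithm of the
activity.

Let $\av{\cdot}$ be a translation-invariant equilibrium state. Semicolons
denote cumulants, so that $\av{u;v}=\av{uv}-\av{u}\av{v}$. If the
configuration $\omega$ outside $B_R$ is frozen, the cavity has the energy
\be H_R=\sum_{x\in B_{R+1}}h_x \ee
and the Gibbs average $\av{\cdot}^\omega_R$. The law of its contents depends
on $\omega$ only through the shell $B_{R+2}\setminus B_R$. An overbar denotes
the average over $\omega$ drawn from equilibrium, so that
$\overline{\av{f}^\omega_R}=\av{f}$. The logarithm of the cavity partition
function per cell converges, uniformly in $\omega$, to a convex function
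$p(\beta)$ \cite{Ruelle}.

We approach a finite $\beta^*$ from the liquid side and write
$t=\beta^*-\beta$. For $0<t\le t_0\le1$ the system is assumed to be in a
single phase. By this we mean, first, that every bounded local observable
obeys the fluctuation formula
\be \partial_\beta\av{f}=-\sum_x\av{f;h_x}, \label{FD}\ee
and second, that each of the lengths $\xi_m$ defined below is bounded on
compact subintervals of $(0,t_0]$. Both properties hold if on each such
subinterval the influence of arbitrary boundary conditions decays
exponentially, at any rate whatever. Indeed, Eq.~(\ref{FD}) is an identity in a
finite cavity, and its terms then converge uniformly.

The positional specific heat per cell is $k_B\beta^2c$, where
\be c=p''(\beta)=\sum_x\av{h_0;h_x}. \ee
We also use the maximum of the energy structure factor,
$\hat c=\max_k\sum_xe^{ik\cdot x}\av{h_0;h_x}$. It satisfies $\hat c\ge c$,
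with equality if energy correlations are nonnegative. By Parseval's identity,
the energy of any set of $N$ cells has variance at most $\hat cN$.

Finally, let
\be D(\beta,\lambda)=p(\beta+\lambda)-p(\beta)+\lambda\av{h_0}. \label{D}\ee
When $p'$ is absolutely continuous, which excludes latent heat, we have
$D=\int_0^\lambda(\lambda-s)\,c(\beta+s)\,ds$ with $c=p''$. Some of our
results assume that, for an exponent $0\le\alpha\le1$,
\be D(\beta,\lambda)\le A|\lambda|^{2-\alpha}
\qquad(0<t\le t_0,\ |\lambda|\le1). \label{Halpha}\ee
Since $D\le2b|\lambda|$, this always holds with $\alpha=1$. It holds with
$\alpha<1$, for small $t_0$, if $p'$ is absolutely continuous near $\beta^*$
and $c=O(|t|^{-\alpha})$ on both sides. A finite jump of the specific heat
corresponds to $\alpha=0$.

\subsection{Point-to-set lengths}
\label{sec:2.2}
For $a\le R$, consider the distributions of the core $B_a$ under
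$\av{\cdot}^\omega_R$ and under $\av{\cdot}$. Let $\Gamma(a,R)\in[0,1]$ be
their total variation distance, averaged over $\omega$, and put
\be q(r)=\Gamma(1,r),\qquad Q(r)=\Gamma(r,2r). \ee
The function $q$ is the point-to-set correlation of Ref.~\cite{MS}, up to the
choice of microscopic core. The function $Q$ observes the inner half of the
cavity, and $q(2r)\le Q(r)$.

We need two properties of $\Gamma$. Let $|u|,|v|\le1$, where $u$ depends on
$B_a(x)$ and $v$ only on cells outside $B_R(x)$. Averaging first over the
contents of $B_R(x)$ gives
\be |\av{u;v}|\le2\Gamma(a,R),\qquad
\overline{\left|\av{uv}^\omega_{R'}-\av{u}\av{v}^\omega_{R'}\right|}
\le2\Gamma(a,R), \label{dec}\ee
the second for any cavity $B_{R'}\supset B_R(x)$. Next, let $P_r$ be the
equilibrium distribution of the contents of $B_r$, and for signed measures put
$\|P\|=\sup_{|f|\le1}|P(f)|$. The exterior acts only through the shell, so
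\be 2\Gamma(a,R)=\left\|P^{\rm core,shell}
-P^{\rm core}\otimes P^{\rm shell}\right\|, \label{prod}\ee
where all three measures are marginals of $P_{R+2}$. Between two temperatures,
therefore, $\Gamma(a,R)$ changes by at most $3/2$ times the norm of the change
in $P_{R+2}$.

The threshold length $\ell_\varepsilon$ is the smallest $r$ with
$q(r)\le\varepsilon$. We say that {\em amorphous order grows without bound} if
$\ell_\varepsilon$ is unbounded as $t\to0$ for some $\varepsilon>0$. The
lengths of order $m=1,2,\dots$ are the smallest numbers $\xi_m,\zeta_m\ge1$
such that
\be Q(r)\le(\xi_m/r)^m,\qquad q(r)\le(\zeta_m/r)^m
\qquad\mbox{for all }r. \label{xim}\ee
We define the static length exponent by
\be \nu=\sup_m\,\limsup_{t\to0}\frac{\ln\xi_m}{\ln(1/t)}, \label{nu}\ee
and $\nu_0\le\nu$ in the same way from $\zeta_m$. If the correlations are
controlled by one length $\xi$ and decay faster than any power of $r/\xi$,
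these are the usual exponent of $\xi$. We do not assume such a form.
Equation (\ref{dec}) implies
\be |\av{h_0;h_x}|\le2b^2(8\xi_m/|x|)^m\qquad(x\ne0), \label{hh}\ee
so that $\hat c$ is bounded whenever $\xi_{d+1}$ is.

Below, $K$ denotes a constant that may change from line to line. It may depend
on $d$, $b$, on fixed indices and on the constants in the hypotheses, but not
on radii or temperatures.

\section{INEQUALITIES AMONG THERMODYNAMIC AND CORRELATION FUNCTIONS}
\label{sec:3}
We first show that the specific heat limits the rate at which amorphous order
can grow. We then show that a step in the specific heat requires a large
static length. Lastly we show that a static length cannot diverge slowly.

\subsection{Specific heat and growth of amorphous order}
\label{sec:3.1}
Let $|f|\le1$ depend on $B_r$, with $r\ge\xi_{d+1}$, and let $f_y$ be its
translate by $4ry$, $y\in\mathbb Z^d$. If $|y|=k\ge1$, then $f_y$ depends only
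on cells outside $B_{2kr}$. Hence $|\av{f;f_y}|\le2Q(kr)\le2k^{-d-1}$, and
$\sum_y|\av{f;f_y}|\le K$.

Sum $f_y$ over a cube of $N$ values of $y$, and sum $h_x$ over the
corresponding cube of $(4r)^dN$ cells. The first sum has variance at most $KN$.
Since the correlations are absolutely summable, the second has variance
$[c\,(4r)^d+o(1)]N$ as $N\to\infty$, and their covariance is
$[\sum_x\av{f;h_x}+o(1)]N$. The Cauchy-Schwarz inequality and Eq.~(\ref{FD})
give
\be \|\partial_\beta P_r\|\le K(c\,r^d)^{1/2}\qquad(r\ge\xi_{d+1}),
\label{CR}\ee
where $K$ depends only on $d$. By Eq.~(\ref{prod}), a bound of the same form
holds for the rate of change of $Q(r)$.

Now write $\xi=\xi_{d+1}$ and suppose that
$J(t_1)=\int_0^{t_1}(c\,\xi^d)^{1/2}dt$ is finite. Then $J(t_1)\to0$ as
$t_1\to0$. Choose $t_2\le t_1$ at which $\xi$ is at most twice its infimum over
$(0,t_1]$, and put $r=\lceil M\xi(t_2)\rceil$ with $M\ge1$. At $t_2$ we have
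$Q(r)\le M^{-d-1}$. For $t\le t_2$ we have $\xi(t)\ge\xi(t_2)/2$, so both
$2r+2$ and $\lceil\xi(t)\rceil$ are at most $16M\xi(t)$. Applying
Eq.~(\ref{CR}) at the larger of these two radii and integrating, we find
\be Q(r)\le M^{-d-1}+KM^{d/2}J(t_1)\qquad\mbox{for all }t\le t_2. \ee
Given $\varepsilon$, take $M$ large and then $t_1$ small. The right side is
then below $\varepsilon$, and $\ell_\varepsilon\le2r$ for all $t\le t_2$.

There is a companion bound that involves only the microscopic core. For the
same kind of $f$ and any $r$, split the sum in Eq.~(\ref{FD}) at $|x|=2r$. The
inner part is at most $[\hat c\,(4r+1)^d]^{1/2}$ by Cauchy-Schwarz. In the
outer part $f$ depends only on cells outside $B_s(x)$, with
$s=|x|-r-1\ge|x|/3$, so each term is at most $2b(3\zeta_m/|x|)^m$. For $m>d$
this gives
\be \|\partial_\beta P_r\|\le K(\hat c\,r^d)^{1/2}+Kr^d(\zeta_m/r)^m.
\label{CR2}\ee
Suppose that $\hat c=O(t^{-\alpha})$ and $d\nu_0<2-\alpha$, and fix $\nu'$ with
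$\nu_0<\nu'<(2-\alpha)/d$. In the region $r\ge t^{-\nu'}$, the ratio
$\zeta_m/r$ is at most $K$ times a negative power of $r$, and the power can be
chosen independently of $m$. For large $m$ the last term of Eq.~(\ref{CR2}) is
therefore bounded there. Put $r=\lceil t_2^{-\nu'}\rceil$ and, for $t\le t_2$,
apply Eq.~(\ref{CR2}) at the radius $\max(r+2,\lceil t^{-\nu'}\rceil)$. This
yields
\be q(r)\big|_t\le q(r)\big|_{t_2}+K\int_0^{t_2}s^{-(\alpha+d\nu')/2}\,ds .\ee
Both terms vanish as $t_2\to0$, so again every $\ell_\varepsilon$ stays
bounded. We have proved the following.

\medskip\noindent{\bf Result 1.} {\em Suppose that amorphous order grows
without bound. Then
\be \int_0^{t_0}\left(c\,\xi_{d+1}^{\,d}\right)^{1/2}dt=\infty. \label{int}\ee
In particular, for $0\le\alpha\le1$, the bound $c=O(t^{-\alpha})$ implies
$d\nu\ge2-\alpha$. If also $\hat c=O(t^{-\alpha})$, then
$d\nu_0\ge2-\alpha$.}\medskip

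Nothing about the low-temperature phase has been used. Moreover,
Eqs.~(\ref{CR}) and (\ref{int}) hold along any smooth path of state points,
provided $h_x$ in Eq.~(\ref{FD}) is the observable conjugate to the motion
along the path. On an isochore this is the energy minus the multiple of the
particle number that makes it uncorrelated with the total number. Its variance
is the canonical one \cite{LPV}, so $c$ then corresponds exactly to the $C_i$
of Ref.~\cite{Dav}.

\subsection{Specific heat step and static length}
\label{sec:3.2}
Put $L=2R+3$ and $X=H_R-\av{H_R}^\omega_R$, and define
\be \psi_\omega(\lambda)=\ln\av{e^{-\lambda X}}^\omega_R\ge0. \ee
Tile a large cube by $N$ translates of $B_{R+1}$, each containing a translate
of the cavity $B_R$. The sum $H$ of $h_x$ over the large cube is exactly the
sum of the $N$ cavity energies. No $h_x$ depends on two cavities, so they are
independent once everything outside them is frozen. Jensen's inequality for the
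average over the frozen cells gives
\be \ln\av{e^{-\lambda H}}\ge
N\left[-\lambda L^d\av{h_0}+\overline{\psi_\omega(\lambda)}\right]. \ee
Up to a surface term, the left side is the logarithm of an averaged ratio of
partition functions at $\beta+\lambda$ and $\beta$. Divided by $NL^d$, it tends
to $p(\beta+\lambda)-p(\beta)$. Hence
\be \overline{\psi_\omega(\lambda)}\le L^dD(\beta,\lambda). \label{cav}\ee
There is no surface correction in this inequality.

Assume Eq.~(\ref{Halpha}), and put $\theta=d/(2-\alpha)$ and
$\lambda=R^{-\theta}$. Since $L\le5R$, the mean of
$\psi_\omega(\lambda)+\psi_\omega(-\lambda)$ is at most $2\cdot5^dA$. Fix
$0<\gamma<1$. By Markov's inequality, $\av{e^{\lambda|X|}}^\omega_R\le K$ for a
set of $\omega$ of probability at least $1-\gamma$. On that set
\be \av{|X|^k}^\omega_R\le K\,k!\,R^{k\theta}\qquad(k\ge1). \label{mom}\ee

For the rest of this subsection we work at one temperature. We assume
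Eq.~(\ref{Halpha}) there with $\alpha=0$, together with $\hat c\le A$ and
\be \frac{2D(\beta,\delta)}{\delta^2}\le c-\Delta \label{step}\ee
for some $\Delta>0$ and $0<|\delta|\le1$. The left side is a weighted average
of the specific heat between $\beta$ and $\beta+\delta$. Equation (\ref{step})
thus describes a step of height at least $\Delta$ within a width $|\delta|$.
Note that $\Delta\le c\le A$.

Fix $m>d$, and fix $\gamma$ so small that
$A[5d\gamma+(5d\gamma)^{1/2}]\le\Delta/4$. Take $R\ge2/\gamma$ and put
$w=\lfloor\gamma R\rfloor$ and $G=\sum_{x\in B_{R-4w}}h_x$. For
$x\in B_{R-4w}$ and any $y$ we have
\be \overline{\left|\av{h_x;h_y}^\omega_R-\av{h_x;h_y}\right|}
\le K(\xi_m/w)^m. \label{pair}\ee
If $|x-y|<2w$, both factors depend on $B_{2w}(x)$, and this follows from
Eq.~(\ref{dec}) with $v=1$. Otherwise $h_y$ depends only on cells outside
$B_{2w-2}(x)$, and Eq.~(\ref{dec}) bounds both covariances by $KQ(w-1)$, the
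first in the mean.

The variance of $H_R-G$ in the cavity is nonnegative, so
\be \av{X^2}^\omega_R\ge\av{G;H_R}^\omega_R+\av{G;H_R-G}^\omega_R. \ee
We replace the covariances on the right by their bulk values, using
Eq.~(\ref{pair}). By Eq.~(\ref{hh}), $\av{G;H_R}$ differs from
$c\,|B_{R-4w}|$ by at most $KR^{2d}(\xi_m/w)^m$. The layer
$B_{R+1}\setminus B_{R-4w}$ has at most $5d\gamma L^d$ cells, so
$|\av{G;H_R-G}|\le\hat c\,(5d\gamma)^{1/2}L^d$. Therefore
\be \av{X^2}^\omega_R\ge(c-\Delta/4)L^d-Y(\omega),\qquad Y\ge0,\qquad
\overline Y\le KR^{2d}(\xi_m/R)^m. \label{var}\ee

Suppose that $\overline Y\le\gamma\Delta L^d/4$. Then, with probability at least
$1-2\gamma$, both Eq.~(\ref{mom}) and the bound
$\av{X^2}^\omega_R\ge(c-\Delta/2)L^d$ hold. For such $\omega$ we use
$e^z\ge1+z+z^2/2+z^3/6$, and $\ln(1+z)\ge z-z^2$ for $z\ge-1/2$. When
$|\delta|R^{d/2}$ is small enough, these give
\be \psi_\omega(\delta)\ge\tfrac12\delta^2(c-\Delta/2)L^d
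-K|\delta|^3R^{3d/2}. \ee
For all other $\omega$ we use $\psi_\omega\ge0$. Since $2\gamma c\le\Delta/10$,
Eq.~(\ref{cav}) yields
\be \frac{2D(\beta,\delta)}{\delta^2}\ge c-\tfrac35\Delta-K|\delta|R^{d/2}. \ee
This contradicts Eq.~(\ref{step}) if
$R=\lfloor\kappa'|\delta|^{-2/d}\rfloor$ with a small enough constant
$\kappa'$. For that $R$ we must therefore have
$\overline Y>\gamma\Delta L^d/4$, and Eq.~(\ref{var}) gives
$\xi_m\ge R^{1-d/m}/K$. If this $R$ is below $2/\gamma$, then $|\delta|$ is
bounded away from zero and $\xi_m\ge1$ suffices for the following conclusion.

\medskip\noindent{\bf Result 2.} {\em Suppose that at some $\beta$ we have
$\hat c\le A$ and $D(\beta,\lambda)\le A\lambda^2$ for $|\lambda|\le1$, and
that Eq.~(\ref{step}) holds. Then for every $m>d$
\be \xi_m\ge\kappa\,|\delta|^{-2/d+2/m}, \label{Donth}\ee
where $\kappa>0$ depends only on $d$, $b$, $A$, $\Delta$ and $m$.}

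\subsection{Specific heat exponent and static length exponent}
\label{sec:3.3}
We now assume only Eq.~(\ref{Halpha}), with no condition on $\hat c$ or on
$\ell_\varepsilon$. The first task is to extend Eq.~(\ref{CR}) to derivatives
of every order. Smoothness can be deduced from the decay of cumulants in a
classical way \cite{Leb}. The additional point here is that each derivative
costs only a factor $r^\theta$, rather than the volume $r^d$.

Let $|f|\le1$ depend on $B_r$, and fix $n\ge1$ and $m>nd$. Put $s_j=4^jr$, and
let $S_j$ be the layer $s_j\le|x|<s_{j+1}$. Call a tuple $(x_1,\dots,x_n)$
{\em near} if all $|x_i|<s_n$, and {\em far} otherwise. The outermost point of
a far tuple lies in some $S_k$ with $k\ge n$. One of the $n$ layers
$S_{k-n},\dots,S_{k-1}$, say $S_j$, then contains no point of the tuple. The
factors $f,h_{x_1},\dots,h_{x_n}$ split into an inner group, which depends on
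$B_{s_j}$, and a nonempty outer group, which depends only on cells outside
$B_{2s_j}$.

A cumulant is a fixed polynomial in the moments, and it vanishes if two such
groups are independent. By Eq.~(\ref{dec}), each moment differs from its
factorized value by at most $KQ(s_j)$. Hence
\be |\av{f;h_{x_1};\dots;h_{x_n}}|\le K(\xi_m/s_{k-n})^m. \label{far}\ee
There are at most $(2s_{k+1})^{nd}$ tuples for each $k$, so the sum over all far
tuples is at most $Kr^{nd}(\xi_m/r)^m$. The series converges uniformly in $f$
and locally uniformly in $t$. We may therefore iterate Eq.~(\ref{FD}) to obtain
\be \partial_\beta^n\av{f}=(-1)^n\sum_{x_1,\dots,x_n}
\av{f;h_{x_1};\dots;h_{x_n}}, \ee
and $\partial^n_\beta P_r$ is a finite signed measure.

Compare this with the same sum in a cavity of radius $R=2s_n$, where the $x_i$
range over $B_{R+1}$. Every far tuple now has $k=n$, so that
$B_{2s_j}\subset B_R$. The second inequality in Eq.~(\ref{dec}) then gives
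Eq.~(\ref{far}) for the mean modulus of the cavity cumulant. For a near tuple
all factors depend on $B_{s_n}$. By Eq.~(\ref{dec}) with $v=1$, its cavity and
bulk cumulants differ by at most $KQ(s_n)$ in the mean. Summing over tuples,
\be \overline{\left|\av{f;X;\dots;X}^\omega_R
-(-1)^n\partial_\beta^n\av{f}\right|}\le Kr^{nd}(\xi_m/r)^m, \ee
with $n$ copies of $X$. With probability at least $3/4$ the modulus is at most
four times this bound. With probability at least $3/4$ Eq.~(\ref{mom}) holds,
and then the cavity cumulant is at most $KR^{n\theta}$. Some $\omega$ has both
properties, and so
\be \|\partial_\beta^nP_r\|\le Kr^{n\theta}+Kr^{nd}(\xi_m/r)^m. \label{high}\ee

Suppose now that $d\nu<2-\alpha$. Fix $\nu'$ with $\nu<\nu'<1/\theta$, and put
$g=1-\theta\nu'>0$. As in Sec.~\ref{sec:3.1}, for $r\ge t^{-\nu'}$ the ratio
$\xi_m/r$ is at most $K$ times a negative power of $r$ that does not depend on
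$m$. Taking $m$ large, we find for all fixed $M$ and $n$
\be Q(r)\le Kr^{-M},\qquad\|\partial_\beta^nP_r\|\le Kr^{n\theta}
\qquad(r\ge t^{-\nu'}). \label{outer}\ee
We shall remove the restriction $r\ge t^{-\nu'}$ from the first of these
bounds.

Fix a large $r$ and put $t_r=r^{-1/\nu'}$. For $t\le2t_r$, apply the second
bound at the radius $\max(2r+2,\lceil t^{-\nu'}\rceil)\le Kt^{-\nu'}$. This
gives $\|\partial_\beta^nP_{2r+2}\|\le Kt^{-n(1-g)}$. Let $n\ge2$, and let
$\Pi(t)$ be the Taylor polynomial of $P_{2r+2}$ of degree $n-1$ about $2t_r$.
Its coefficients are signed measures, and for every $0<t\le2t_r$
\be \|P_{2r+2}-\Pi(t)\|\le K\int_t^{2t_r}(s-t)^{n-1}s^{-n(1-g)}\,ds
\le Kt_r^{\,ng}=Kr^{-ng/\nu'}. \label{taylor}\ee
Choose $n\ge M\nu'/g$, so that this error is at most $Kr^{-M}$.

Now form $W(t)=\Pi^{\rm core,shell}-\Pi^{\rm core}\otimes\Pi^{\rm shell}$, a
polynomial in $t$ of degree at most $2n-2$. Equations (\ref{prod}) and
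(\ref{taylor}) give
\be \Big|\,\|W(t)\|-2Q(r)\Big|\le Kr^{-M}\qquad(0<t\le2t_r). \label{W}\ee
On $[t_r,2t_r]$ Eq.~(\ref{outer}) applies, so $\|W(t)\|\le Kr^{-M}$ there.
Express $W$ by Lagrange interpolation through $2n-1$ equally spaced points of
this interval. On $[0,2t_r]$ the interpolation coefficients are bounded by a
constant depending only on $n$. Thus $\|W(t)\|\le Kr^{-M}$ on the whole of
$[0,2t_r]$.

By Eqs.~(\ref{W}) and (\ref{outer}), $Q(r)\le Kr^{-M}$ now holds for all
$0<t\le t_0$. The finitely many small radii are covered by $Q\le1$. Hence
$\xi_M$ is bounded, for every $M$. Finally, Eq.~(\ref{high}) with $r=1$ and
$f=h_0/b$ bounds every derivative of the energy. We arrive at our main result.

\medskip\noindent{\bf Result 3.} {\em Suppose that Eq.~(\ref{Halpha}) holds.
Then either
\be d\nu\ge2-\alpha, \label{Jos}\ee
or else every $\xi_m$ stays bounded as $t\to0$, and so do $\hat c$, $c$ and all
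temperature derivatives of $c$.}

\section{APPLICATION TO SUPERCOOLED LIQUIDS}
\label{sec:4}
Consider an ideal glass transition without latent heat, at which $c$ tends to
$c_l$ on the liquid side and to $c_g<c_l$ on the glass side. Then
Eq.~(\ref{Halpha}) holds with $\alpha=0$. Taking $\delta=2t$ in the integral
form of $D$, we find
\be \frac{2D(\beta,2t)}{(2t)^2}\longrightarrow\tfrac34c_l+\tfrac14c_g
\qquad(t\to0). \ee
Equation (\ref{step}) therefore holds for small $t$ with $\Delta=(c_l-c_g)/5$.
If the energy structure factor stays bounded, Result 2 gives
\be \xi_m\ge\kappa\,(T-T^*)^{-2/d+2/m}\qquad(m>d) \label{point}\ee
at every temperature slightly above $T^*$, with a new constant $\kappa$.

The condition on the structure factor is not needed for the exponent. If
$\nu<2/d$, Result 3 shows that $\hat c$ and all the $\xi_m$ are bounded. Then
Eq.~(\ref{point}) applies, which is a contradiction. The jump in the specific
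heat by itself thus implies
\be \nu\ge\frac2d, \label{main}\ee
that is, $\nu\ge2/3$ in three dimensions. This is the inequality proposed in
Ref.~\cite{KT}. It excludes the Adam-Gibbs value $1/d$ as the exponent of the
static length, and it shows that the value $2/d$ of Ref.~\cite{KTW} is the
smallest possible.

Result 2 also applies when the transition is avoided and the step is rounded
over a width $\delta T$. It then requires a correlation volume of at least
$(\delta T)^{-2+2d/m}$, up to a constant. For large $m$ this is the dependence
on $\delta T$ in Donth's formula \cite{Donth}. Our statement concerns the
equilibrium specific heat, and says nothing about the kinetic step at the
laboratory glass temperature.

Equation (\ref{main}) can also be reached from the dynamics. For models with
finitely many states per site and local reversible dynamics, under the
conditions of Theorem 1 of Ref.~\cite{MS}, the local relaxation time obeys
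$\tau\le K\exp(K\ell_\varepsilon^d)$. Here $\varepsilon$ is fixed by the
threshold used to define $\tau$, and $K$ does not depend on the system size.
Taken alone, this gives $\nu\ge1/d$ for a Vogel-Fulcher law, and only
logarithmic growth of the length if $\tau$ diverges as a power. It shows,
however, that any divergence of $\tau$ makes amorphous order grow without
bound. Result 1 then gives $\nu\ge2/d$ whenever $c$ is bounded, however slowly
$\tau$ diverges, and $\nu_0\ge2/d$ if $\hat c$ is bounded. These stronger
bounds concern the lengths of Eq.~(\ref{xim}), which are sensitive to tails.
They transfer to $\ell_\varepsilon$ if a single length controls the decay, but
we have not proved that it does.

We return to the proposal $C_i\sim\xi^2\sim(T-T_0)^{-2}$ of Ref.~\cite{Dav}.
The integral $\int c\,dt$ is a difference of energies per cell and cannot
exceed $2b$, so $c$ cannot diverge as $t^{-2}$. The step that fails is the
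identification of the bounded potential energy with a diverging barrier. Even
the relation $C_i\sim\xi^2$ is severely restricted. For pure power laws it
means $\alpha=2\nu$. Integrability requires $\alpha<1$, and if amorphous order
grows without bound, Result 1 leaves only
\be \frac{2}{d+2}\le\nu<\frac12 . \ee
The value $\nu=1$ is compatible with all our inequalities, but not together
with $C_i\sim\xi^2$. The general relation between the two quantities is
Eq.~(\ref{int}).

Equation (\ref{Jos}) cannot be improved for the class of systems considered. In
the planar Ising model the specific heat diverges logarithmically and the spin
correlation decays on the scale $1/t$ \cite{MW}. By monotone coupling, $Q(r)$
is at most $|B_r|$ times the central magnetization of $B_r$ with a plus
boundary, and the same bound holds for arbitrary boundary conditions. By the
Simon-Lieb inequality \cite{SL}, this magnetization is at most $K2^{-r/s}$ with
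$s=Kt^{-1}\ln(1/t)$ for small $t$. Thus the single-phase assumption holds and
$\nu\le1$. Equation (\ref{Halpha}) holds for every $\alpha>0$ while $c$ is
unbounded, so Result 3 gives $\nu\ge1$. Equality in Eq.~(\ref{Jos}) is
therefore attained. Whether it is attained by a three-dimensional glass former
remains open.

All of these statements refer to equilibrium. They apply to a liquid that does
not crystallize, or whose crystallization is suppressed by a bounded
short-range term in $h_x$. They do not establish that an ideal glass transition
exists.

\section{SUMMARY}
\label{sec:5}
For a single liquid phase with bounded finite-range interactions, the
positional specific heat limits how fast the structure of a region of radius
$r\ge\xi_{d+1}$ can change with temperature. The rate is at most a constant
times $(c\,r^d)^{1/2}$. Amorphous order can therefore grow without bound only
if the temperature integral of $(c\,\xi_{d+1}^d)^{1/2}$ diverges.

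A bound on the energy fluctuations of typical cavities extends this estimate to
responses of every order. It follows that the static length either stays
bounded or obeys $d\nu\ge2-\alpha$, an inequality that is saturated by the
planar Ising model. A downward jump of the equilibrium specific heat rules out
the first possibility. An ideal glass transition with such a jump must have
$\nu\ge2/d$, whatever its dynamics and whatever the nature of the glass phase.

\end{document}
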